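\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mcx}{\mathcal{X}}
\newcommand{\mcy}{\mathcal{Y}}
\newcommand{\mcw}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\supp}{supp}

\title{Factor-closure of pro-nilsystems via a descending chain argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Den Eeckhaut and Jamneshan recently showed, without appeal to the Host--Kra structure theorem, that factors of ergodic $s$-step pro-nilsystems are $s$-step pro-nilsystems. We give a shorter proof, which needs no tower of group extensions, no induction on the step, and no rigidity estimate. It shows that conditional expectation onto any factor sends each finite stage of the inverse limit into a finite stage. The geometric reason is that a decreasing sequence of compact submanifolds is eventually constant.
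\end{abstract}

\maketitle

\section{Introduction}

An $s$-step nilsystem is a translation on a compact quotient $G/\Gamma$ of an $s$-step nilpotent Lie group by a discrete subgroup, taken with its Haar measure. Inverse limits of sequences of such systems are called $s$-step pro-nilsystems. By the work of Host and Kra \cite{HK05} and of Ziegler \cite{Zie07}, they govern the limiting behavior of the multiple ergodic averages in Furstenberg's proof of Szemer\'edi's theorem \cite{Fur77}. This note concerns the following property of the class.

\begin{theorem}[Factor-closure of ergodic pro-nilsystems]\label{thm:main}
Let $s\geq 1$. If $(X,\mu,T)$ is an ergodic $s$-step pro-nilsystem and $\pi\colon (X,\mu,T)\to(Y,\nu,S)$ is a measure-theoretic factor map, then $(Y,\nu,S)$ is an $s$-step pro-nilsystem.
\end{theorem}

Factors of a single nilsystem were treated by Parry \cite{Par73} in 1973. The difficulty with an inverse limit is that a factor has no evident reason to share anything with the finite stages. Theorem~\ref{thm:main} was first obtained from the Host--Kra structure theorem, which characterizes ergodic pro-nilsystems by a seminorm condition that factors inherit. Both Tao \cite{Tao15} and Host and Kra \cite[p.~221]{HK18} drew attention to the lack of a direct argument.

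Such an argument was found by Van Den Eeckhaut and Jamneshan \cite{VJ26}, and is presented in detail in the thesis \cite{VdE26}. Using the algebraic form of factor maps between nilsystems, they build a tower of compact abelian group extensions under $X$, and an induction along the tower reduces the theorem to one such extension. That case rests on a local rigidity theorem for self-joinings near the diagonal. Local rigidity is derived in turn from a uniform lower bound on the average size of a non-trivial subnilmanifold, proved by a second induction on the step.

The proof below dispenses with all of these steps. It uses two classical facts about nilsystems, both also used in \cite{VJ26,VdE26}: the description of orbit closures, and Parry's theorem. Its core is the following statement.

\begin{proposition}[Conditional expectations respect finite stages]\label{prop:key}
Let $X=\varprojlim X_n$ be an ergodic inverse limit of nilsystems, and let $Y$ be a factor of $X$. For every $n$ there is an $m$ such that
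\[
f\in L^2(X_n)\quad\Longrightarrow\quad \E(f\mid Y)\in L^2(X_m).
\]
\end{proposition}

Thus $Y$ is generated by its intersections with the given stages $X_m$, and these intersections are nilsystems by Parry's theorem.

\subsection*{Outline of the proof}

We first prove the analogue of Proposition~\ref{prop:key} for the Markov operator of an \emph{ergodic} self-joining of $X$. For a pair $(x,x')$ in the support of the joining, the first $k$ stages of $x$ confine the $n$-th stage of $x'$ to a compact submanifold of $X_n$. These submanifolds decrease with $k$, so they stabilize. By unique ergodicity, the later stages of $x$ then carry no further information about the $n$-th stage of $x'$.

The operator $P=\E(\,\cdot\mid Y)$ belongs to the relatively independent self-joining over $Y$, which need not be ergodic. We keep two thirds of its ergodic components, chosen so that a single value of $m$ serves all of them. By the pigeonhole principle, the product of two such truncations of $P$ lies between $\frac13P$ and $P$. Ergodicity turns this comparison into Proposition~\ref{prop:key}.

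Several ideas here come from earlier work. Studying a factor through the ergodic components of the relatively independent self-joining is the method of Veech \cite{Vee82} and of del Junco and Rudolph \cite{dJR87}. The pigeonhole step is modeled on the familiar fact that $AB=K$ whenever $A$ and $B$ are subsets of a compact group $K$ of Haar measure greater than $\frac12$. From \cite{VJ26,VdE26} we take the idea of examining the fibers of the support of a joining, and also the closing step, in which conditional expectations and Parry's theorem exhibit $Y$ as an inverse limit.

The two applications in \cite{VdE26} use Theorem~\ref{thm:main} only through its statement, so the present proof can be substituted in both. They are the topological version of the theorem, and the completion of Tao's derivation \cite{Tao15} of the Host--Kra structure theorem from the inverse theorem of Green, Tao and Ziegler \cite{GTZ12}. The local rigidity theorem is neither used nor reproved here.

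Section~\ref{sec:prelim} states the background results. Section~\ref{sec:joinings} treats ergodic self-joinings, and Section~\ref{sec:closure} proves Proposition~\ref{prop:key} and Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Factors and joinings}

Probability spaces are standard, transformations are invertible, and functions are real-valued. We identify the factors of $(X,\mu,T)$ with the $\mu$-complete invariant sub-$\sigma$-algebras. A system is the inverse limit of a sequence of its factors if their $\sigma$-algebras increase and generate the whole $\sigma$-algebra.

A self-joining of $(X,\mu,T)$ is a $T\times T$-invariant probability measure on $X\times X$ with both marginals equal to $\mu$. A Markov operator is a positive linear operator on $L^2(\mu)$ that fixes constants and preserves integrals. Write $(g\otimes f)(x,x'):=g(x)f(x')$. The formula
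\[
\int g\otimes f\dd\lambda=\langle g,A_\lambda f\rangle\qquad (f,g\in L^2(\mu))
\]
defines a bijection $\lambda\mapsto A_\lambda$ between self-joinings and Markov operators commuting with $T$. These operators are closed under composition, and they include the conditional expectations onto factors.

We also use two standard facts about ergodicity. Almost every ergodic component of a self-joining of an ergodic system is a self-joining. An invariant probability measure that is absolutely continuous with respect to an ergodic one is equal to it. See \cite{Gla03}, in particular Chapter~6, for this material.

\subsection{Nilsystems}

In a nilmanifold $G/\Gamma$ the group $G$ need not be connected. As usual we take $G/G^o$ to be finitely generated, where $G^o$ is the identity component. This costs nothing, since $G^o$ and finitely many further elements, including the one defining the translation, generate an open subgroup that still acts transitively. A subnilmanifold is a closed subset of the form $H\cdot z$, with $H\leq G$ a closed subgroup and $z\in G/\Gamma$. Finite products of nilsystems are nilsystems.

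The next two theorems are the only results on nilsystems that we quote. Neither depends on the structure theorem.

\begin{theorem}[Lesigne, Leibman]\label{thm:orbit}
In a nilsystem, ergodic or not, the closure of every orbit is a subnilmanifold and carries exactly one invariant Borel probability measure.
\end{theorem}

See \cite{Les91,Lei05} or \cite[Chapter~11, Theorem~9]{HK18}. The theorem applies to the support of any ergodic invariant measure, because almost every orbit is dense in that support.

\begin{theorem}[Parry]\label{thm:parry}
A measure-theoretic factor of an ergodic $s$-step nilsystem is isomorphic to an $s$-step nilsystem.
\end{theorem}

See \cite{Par73} or \cite[Chapter~13, Theorem~11]{HK18}.

\subsection{Pro-nilsystems}

From now on $(X,\mu,T)=\varprojlim(X_n,\mu_n,T_n)$ is an ergodic inverse limit of nilsystems, with factor maps $p_n\colon X\to X_n$. Let $\mcx_n$ be the $\sigma$-algebra on $X$ determined by $p_n$, and put
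\[
V_n:=L^2(X,\mcx_n,\mu),\qquad Q_n:=\E(\,\cdot\mid\mcx_n).
\]
The spaces $V_n$ increase, and their union is dense in $L^2(\mu)$.

The map $x\mapsto(p_n(x))_{n\in\N}$ is an isomorphism from $X$ to $\prod_nX_n$ equipped with the image measure. Replacing $X$ by the support of that measure, we may assume that $X$ is a closed invariant subset of $\prod_nX_n$, that $T$ acts coordinatewise, that the $p_n$ are the coordinate maps, and that $\supp\mu=X$. Then
\[
q_k:=(p_1,\dots,p_k)\colon X\to N_k:=X_1\times\dots\times X_k
\]
is a continuous equivariant map into a nilsystem, and it too determines the $\sigma$-algebra $\mcx_k$.

\section{Ergodic self-joinings of pro-nilsystems}\label{sec:joinings}

We begin with the geometric observation behind the argument; compare \cite[Section~4.2]{VdE26}. Submanifolds are embedded, without boundary, and of constant dimension, but they may be disconnected.

\begin{lemma}\label{lem:fibers}
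Let $N$ and $N'$ be nilmanifolds, and let $M$ be a subnilmanifold of $N\times N'$. The non-empty sets among the fibers
\[
M(a):=\{b\in N':(a,b)\in M\},\qquad a\in N,
\]
are compact submanifolds of $N'$, and they are all diffeomorphic to one another.
\end{lemma}

\begin{proof}
Write $M=H\cdot z$. As a closed orbit of a Lie group, $M$ is a compact submanifold. The projection $M\to N$ is $H$-equivariant and $H$ is transitive on $M$, so the projection has constant rank. Its non-empty level sets are therefore compact submanifolds; see \cite[Theorems~5.12 and~7.25]{Lee13}. For $(h,h')\in H$ we have $M(h\cdot a)=h'\cdot M(a)$, so by transitivity any two non-empty fibers differ by a translation.
\end{proof}

\begin{proposition}\label{prop:ergodic}
Let $\lambda$ be an ergodic self-joining of $X$. For every $n$ there is an $m$ such that $A_\lambda V_n\subseteq V_m$.
\end{proposition}

\begin{proof}
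For $k\in\N$ let $\lambda_k:=(q_k\times p_n)_*\lambda$, an ergodic measure on the nilsystem $N_k\times X_n$. By continuity and compactness, its support is
\[
M_k=(q_k\times p_n)(\supp\lambda).
\]
Theorem~\ref{thm:orbit} shows that $M_k$ is a subnilmanifold and that $\lambda_k$ is the only invariant probability measure on it. For $x\in X$ set
\[
F_k(x):=M_k(q_k(x))\subseteq X_n.
\]
This set is non-empty because $\supp\lambda$ projects onto $\supp\mu=X$. Also $F_{k+1}(x)\subseteq F_k(x)$, because $M_{k+1}$ projects onto $M_k$.

By Lemma~\ref{lem:fibers}, $F_k(x)$ is a compact submanifold whose dimension $d_k$ and finite number of components $c_k$ do not depend on $x$. The integers $d_k$ are non-increasing, hence eventually constant. From that point on $F_{k+1}(x)$ is open and closed in $F_k(x)$, so it is a union of components of $F_k(x)$. Hence the $c_k$ are eventually constant too, and there is an $m$ such that
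\begin{equation}\label{eq:stable}
F_k(x)=F_m(x)\qquad\text{for all }k\geq m\text{ and all }x\in X.
\end{equation}

Let $\lambda'$ be the self-joining with Markov operator $Q_mA_\lambda$. For $g\in V_m$ we have $\langle g,Q_mA_\lambda f\rangle=\langle g,A_\lambda f\rangle$, so $(q_m\times p_n)_*\lambda'=\lambda_m$. In particular, $p_n(x')\in F_m(x)$ for $\lambda'$-almost every $(x,x')$. By \eqref{eq:stable}, for each $k\geq m$ the invariant measure $(q_k\times p_n)_*\lambda'$ is carried by $M_k$, and therefore equals $\lambda_k$. This means that
\[
\langle g,Q_mA_\lambda f\rangle=\langle g,A_\lambda f\rangle\qquad\text{for all }f\in V_n,\ g\in V_k,\ k\geq m.
\]
Since $\bigcup_kV_k$ is dense, $A_\lambda f=Q_mA_\lambda f\in V_m$ for every $f\in V_n$.
\end{proof}

\section{Factor-closure of pro-nilsystems}\label{sec:closure}

Fix a factor map $\pi\colon(X,\mu,T)\to(Y,\nu,S)$. Let $\mcy$ be the corresponding $\sigma$-algebra on $X$, and let $P:=\E(\,\cdot\mid\mcy)$. Disintegrate $\mu=\int\mu_y\dd\nu(y)$. For almost every $y$, the measure $\mu_y$ is carried by $\pi^{-1}(y)$ and satisfies $T_*\mu_y=\mu_{Sy}$. Moreover $Pf(x)=\int f\dd\mu_{\pi(x)}$, so $P$ is the Markov operator of the relatively independent self-joining
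\[
\rho:=\int\mu_y\times\mu_y\dd\nu(y).
\]

\subsection{Truncations of the conditional expectation}

Call a Borel set $E\subseteq X\times X$ \emph{large} if it is $T\times T$-invariant and $\rho(E)\geq\frac23$. For such a set define
\[
P_Ef(x):=\int\ind{E}(x,x')f(x')\dd\mu_{\pi(x)}(x').
\]
Since $|P_Ef|\leq P|f|$, this is a bounded operator on $L^2(\mu)$, and $\langle g,P_Ef\rangle=\int_Eg\otimes f\dd\rho$.

\begin{lemma}\label{lem:truncate}
For every $n$ there are an $m$ and a large set $E$ such that $P_EV_n\subseteq V_m$.
\end{lemma}

\begin{proof}
Let $\rho=\int\rho_z\dd\rho(z)$ be the ergodic decomposition, that is, the disintegration of $\rho$ over the invariant $\sigma$-algebra. Choose an invariant Borel set $\Omega\subseteq X\times X$ of full measure on which $z\mapsto\rho_z$ is invariant and each $\rho_z$ is an ergodic self-joining. Put
\[
E_m:=\{z\in\Omega:A_{\rho_z}V_n\subseteq V_m\}.
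\]
A point $z\in\Omega$ lies in $E_m$ exactly when $\int g\otimes f\dd\rho_z=0$ for all $f$ and $g$ in fixed countable dense subsets of $V_n$ and $V_m^\perp$ respectively. So $E_m$ is an invariant Borel set. By Proposition~\ref{prop:ergodic} the sets $E_m$ increase to $\Omega$, hence $E:=E_m$ is large for some $m$. As $E$ is invariant, for $f\in V_n$ and $g\in V_m^\perp$ we get
\[
\langle g,P_Ef\rangle=\int_Eg\otimes f\dd\rho=\int_E\Bigl(\int g\otimes f\dd\rho_z\Bigr)\dd\rho(z)=0.\qedhere
\]
\end{proof}

A single truncation omits part of each fiber of $\pi$. A product of two truncations gives weight to almost all of it.

\begin{lemma}\label{lem:pigeonhole}
If $D$ and $E$ are large, then $\frac13Pf\leq P_DP_Ef\leq Pf$ for every non-negative $f\in L^2(\mu)$.
\end{lemma}

\begin{proof}
Consider the sections $D_x:=\{w:(x,w)\in D\}$ and $E^x:=\{w:(w,x)\in E\}$. The functions $x\mapsto\mu_{\pi(x)}(D_x)$ and $x\mapsto\mu_{\pi(x)}(E^x)$ are $T$-invariant. Since $\mu$ is ergodic, they are almost everywhere equal to their integrals, which are $\rho(D)$ and $\rho(E)$. Thus, for almost every $y$ and $\mu_y\times\mu_y$-almost every $(x,x')$, both $D_x$ and $E^{x'}$ have $\mu_y$-measure at least $\frac23$, and so
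\[
\tfrac13\leq\mu_y(D_x\cap E^{x'})\leq1.
\]
The lemma follows, because Fubini's theorem gives, for almost every $y$ and $\mu_y$-almost every $x$,
\begin{align*}
P_DP_Ef(x)&=\iint\ind{D}(x,w)\ind{E}(w,x')f(x')\dd\mu_y(x')\dd\mu_y(w)\\
&=\int\mu_y(D_x\cap E^{x'})f(x')\dd\mu_y(x').\qedhere
\end{align*}
\end{proof}

\subsection{Proof of the factor-closure theorem}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix $n$. Two applications of Lemma~\ref{lem:truncate} give indices $l,m$ and large sets $E,D$ with $P_EV_n\subseteq V_l$ and $P_DV_l\subseteq V_m$. If $f\in V_n$ is non-negative, then $P_DP_Ef\in V_m$, and Lemma~\ref{lem:pigeonhole} yields
\begin{equation}\label{eq:domination}
Q_mPf\leq3\,Q_mP_DP_Ef=3\,P_DP_Ef\leq3\,Pf.
\end{equation}

We compare two invariant probability measures on $Y\times X_n$. The first is $\sigma:=(\pi,p_n)_*\mu$, which is ergodic because $\mu$ is. The second, $\sigma'$, is the image under $\pi\times p_n$ of the self-joining with Markov operator $Q_mP$. Given measurable sets $B\subseteq Y$ and $C\subseteq X_n$, put $g=\ind{B}\circ\pi$ and $f=\ind{C}\circ p_n$. By \eqref{eq:domination},
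\[
\sigma'(B\times C)=\langle g,Q_mPf\rangle\leq3\langle g,Pf\rangle=3\langle g,f\rangle=3\,\sigma(B\times C).
\]
The monotone class theorem gives $\sigma'\leq3\sigma$, and ergodicity of $\sigma$ then forces $\sigma'=\sigma$. In other words,
\[
\langle g,Q_mPf\rangle=\langle g,f\rangle\qquad\text{for all }g\in L^2(X,\mcy,\mu)\text{ and }f\in V_n.
\]
Take $g=Pf$. Since $P$ and $Q_m$ are orthogonal projections, we obtain $\|Q_mPf\|_2^2=\|Pf\|_2^2$, and hence $Pf\in V_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the nilsystems $X_m$ to be $s$-step. They are ergodic, being factors of $X$. The invariant $\sigma$-algebras $\mcw_m:=\mcy\cap\mcx_m$ increase with $m$. Each defines a factor $W_m$ of $X_m$, which is isomorphic to an $s$-step nilsystem by Theorem~\ref{thm:parry}.

Let $f\in L^2(X,\mcy,\mu)$. Then $PQ_nf\to Pf=f$ in $L^2(\mu)$ as $n\to\infty$, and by Proposition~\ref{prop:key} each $PQ_nf$ is $\mcw_m$-measurable for some $m$. Therefore $\mcy=\bigvee_m\mcw_m$, that is, $Y\cong\varprojlim W_m$.
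\end{proof}

We close by noting that one cannot always take $m=n$ in Proposition~\ref{prop:key}.

\begin{example}
Let $\T=\R/\Z$, let $\alpha$ be irrational, and consider the ergodic $2$-step nilsystem
\[
X=\T^2\times\{0,\tfrac12\}\subseteq\T^3,\qquad T(u,v,w)=(u+\alpha,\ v+u,\ w+\tfrac12).
\]
Let $X_1$ be the factor given by $(u,v)$, and let $X_n=X$ for $n\geq2$. The involution $(u,v,w)\mapsto(u+\frac12,v+w,w)$ commutes with $T$. If $Y$ is the quotient by this involution, then $P$ sends $\cos(2\pi v)\in V_1$ to $\ind{\{w=0\}}\cos(2\pi v)$, which does not lie in $V_1$.
\end{example}

\end{document}
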